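\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\cH}{\overline{\mathbb{H}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CR}{CR}
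\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A loop-soup representation of generalized conformal restriction measures for all $c\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai and Gao proved that generalized conformal restriction measures with central charge $c\in(0,1]$ are unique, by writing their avoidance probabilities as expectations over Brownian loop-soup clusters. Uniqueness is now known for all $c\le1$, through moment arguments of Cai and of Xie that give no such formula. We extend the loop-soup representation to every $c\le 1$ and to every random connected set attached to the boundary, which answers a question of Xie. For $c<0$, the clusters are replaced by a hull grown from Brownian loops and $\SLE_\kappa(\kappa-2)$ arcs. It follows that uniqueness holds in a quantitative form, and that all two-sided restriction measures arise from SLE curves through one increasing Markov process whose time is the central charge. Both hypotheses are needed. The representation fails for every $c>1$, and for hulls away from the boundary even the underlying uniqueness statement fails when $c$ is sufficiently negative.
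\end{abstract}

\section{Introduction}

Under the conformal restriction measures of Lawler, Schramm and Werner~\cite{LSW03}, the probability of avoiding a hull is a power of the derivative of a conformal map. This formula determines the measure. For $\SLE_\kappa$ with $\kappa\in(0,4]$ and its variants, removing a hull also produces the exponential of a Brownian loop mass \cite{LSW03,Dub05,WW13}, with a coefficient proportional to the central charge
\begin{equation}\label{eq:ckappa}
c(\kappa)=\frac{(6-\kappa)(3\kappa-8)}{2\kappa}\le 1 .
\end{equation}
Qian~\cite{Qia21} took this property as the definition of \emph{generalized conformal restriction measures} and constructed them for all $c\le1$. When $c\neq0$, the avoidance probabilities can no longer be read off from the definition.

Cai and Gao~\cite{CG25} recovered them for $c\in(0,1]$. They enlarge the hull by the clusters of a Brownian loop soup of intensity $\frac c2$ and average the conformal derivative of the enlarged hull. From this formula they deduce uniqueness and the range of the exponent. Uniqueness was then extended to $c\in[-2,0)$ by Cai~\cite{Cai26} and to all $c\le1$ by Xie~\cite{Xie26}. Both proofs identify moments, of Poisson kernels in the first case and of Taylor coefficients of conformal maps in the second. Whether the loop-soup approach has a counterpart for $c<0$ is asked in \cite[Section~5]{CG25}, and finding a probabilistic formula for the avoidance probabilities when $c<0$ is left open in \cite[Section~1.3]{Xie26}.

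In this paper, we construct the enlarged hull for every $c\le1$ and obtain such a formula. No conformal invariance is assumed of the random set to which it is applied. We state the formula in Section~\ref{sec:intro-chordal}. In Section~\ref{sec:intro-loop} we use the Malliavin--Kontsevich--Suhov (MKS) loop measure to show that the set must be attached to the boundary. Section~\ref{sec:intro-app} contains applications.

\subsection{Generalized chordal restriction measures}\label{sec:intro-chordal}

We work in the upper half-plane $\Hb$. A \emph{hull} is a compact set $A\subset\cH$, possibly empty, such that $A=\overline{A\cap\Hb}$ and $\Hb\setminus A$ is a simply connected domain. Let $g_A:\Hb\setminus A\to\Hb$ be the conformal map with $g_A(z)-z\to0$ at $\infty$. We call a closed set $K\subset\cH$ \emph{anchored} if $K\cup\{\infty\}$ is connected. Closed sets carry the Borel $\sigma$-algebra of the spherical Hausdorff metric.

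Let $\Lambda_D(K,A)$ be the mass, under the Brownian loop measure $\mu^{\rm BL}$ of~\cite{LW04}, of the loops in $D$ that meet both $K$ and $A$. A loop soup of intensity $t$ is a Poisson point process with intensity measure $t\mu^{\rm BL}$. Write $\Lambda=\Lambda_\Hb$. For $c\in\R$ and a random anchored set $K$ with law $\P$, put
\[
W_c(K,A):=\one_{K\cap A=\emptyset}\exp\Big(\frac c2\Lambda(K,A)\Big),\qquad Z^\P_c(A):=\E[W_c(K,A)].
\]
We call $Z_c^\P$ the \emph{$c$-partition function} of $\P$. Note that $Z_0^\P(A)=\P[K\cap A=\emptyset]$.

Let $\cK$ (resp.\ $\cK_-$) consist of the anchored sets $K$ with $K\cap\R=\{0\}$ (resp.\ $K\cap\R=(-\infty,0]$) such that every component of $\cH\setminus K$ meets $\R$. A law on either space is determined by $Z_0^\P$. Let $\cQ$ (resp.\ $\cQ_-$) consist of the hulls that avoid $0$ (resp.\ $(-\infty,0]$), and set $\Phi_A:=g_A-g_A(0)$.

\begin{definition}[\cite{Qia21,CG25}]\label{def:chordal}
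A probability measure $\P$ on $\cK$ (resp.\ $\cK_-$) is a two-sided (resp.\ one-sided) $c$-restriction measure with exponent $\alpha$ if, for every $A\in\cQ$ (resp.\ $\cQ_-$),
\[
W_c(K,A)\,\P(dK)=\Phi_A'(0)^\alpha\,\P_A(dK),
\]
where $\P_A$ is the image of $\P$ under $\Phi_A^{-1}$.
\end{definition}

For $c=c(\kappa)$, such a measure exists exactly when $\alpha\ge\frac{6-\kappa}{2\kappa}$ (resp.\ $\alpha\ge0$), and it is unique. This is \cite[Theorem~1.2]{CG25} for $c\in(0,1]$, up to the trivial case $\alpha=0$, and \cite[Theorem~1.4]{Xie26} in general. Moreover, $Z_c^\P$ determines any law $\P$ on $\cK$ or $\cK_-$ \cite[Theorem~1.1]{Xie26}. Our main result computes the avoidance probabilities from $Z_c^\P$.

\begin{theorem}\label{thm:main}
Let $c\le1$. For every hull $A$ and every $t\ge0$, there is a random hull $A_t\supset A$, unique in law, such that
\begin{equation}\label{eq:main}
\bE[W_c(K,A_t)]=W_{c-2t}(K,A)\qquad\text{for every anchored set }K .
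\end{equation}
For every random anchored set $K$ with law $\P$,
\begin{equation}\label{eq:formula}
\P[K\cap A=\emptyset]=
\begin{cases}
\bE\big[Z_c^\P(A_{c/2})\big], & 0\le c\le1,\\[1mm]
\displaystyle\lim_{n\to\infty}\sum_{k=1}^n(-1)^{k-1}\binom nk\,\bE\big[Z_c^\P(A_{(k-1)|c|/2})\big], & c<0,
\end{cases}
\end{equation}
and the limit is increasing. In particular, for a two-sided (resp.\ one-sided) $c$-restriction measure with exponent $\alpha$, formula \eqref{eq:formula} holds with $Z_c^\P(B)=\Phi_B'(0)^\alpha$ for $B\in\cQ$ (resp.\ $\cQ_-$) and $Z_c^\P(B)=0$ otherwise.
\end{theorem}

The law of $A_t$ depends only on $c$, $t$ and $A$. For $c\in(0,1]$, the hull $A_{c/2}$ is obtained by attaching loop-soup clusters to $A$, so the first line of \eqref{eq:formula} is the formula of \cite[Theorem~1.3]{CG25}. For $c<0$, identity \eqref{eq:main} says that attaching the loops of a soup of intensity $\frac{|c|}2$ to $A_t$ gives the same hull, in law, as attaching those of a soup of intensity $\frac{|c|}2+t$ to $A$. A limit in the second line of \eqref{eq:formula} cannot be avoided; see Remark~\ref{rmk:limit}.

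Since \eqref{eq:main} is an average under a probability measure, it makes uniqueness stable. For two laws $\P,\P'$ of anchored sets, let $d_c(\P,\P')$ be the least $d\in[0,\infty]$ such that $Z^\P_c\le Z^{\P'}_c+d$ and $Z^{\P'}_c\le Z^\P_c+d$ on all hulls. The uniqueness theorem of \cite{Xie26} says that $d_c=0$ implies $d_0=0$.

\begin{theorem}\label{thm:stable}
For all $\P,\P'$, the function $c\mapsto d_c(\P,\P')$ is non-decreasing on $(-\infty,1]$. In the other direction, for $c<c'<0$,
\[
d_{c'}(\P,\P')\le 2\,d_c(\P,\P')^{\frac2\pi\arcsin(c'/c)} .
\]
\end{theorem}

The range of $c$ in Theorem~\ref{thm:main} is optimal.

\begin{proposition}\label{prop:above}
Let $c>1$. If a random hull $B$ is non-empty with positive probability, then $K\mapsto\bE[W_c(K,B)]$ is unbounded on anchored sets. Hence no random hull satisfies \eqref{eq:main} when $A\ne\emptyset$ and $t\ge\frac c2$.
\end{proposition}

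To construct $A_t$ for $c<0$, we take the loops of a soup of intensity $t$ that hit $A$ and cut them into excursions. An anchored set is avoided by one excursion with probability equal to the mean of $W_c$ against one $\SLE_\kappa(\kappa-2)$ arc. We therefore exchange an excursion for an arc, cut the other excursions along the arc, and repeat. Each step may create infinitely many new excursions, and the difficulty is to make the procedure end. We do this by merging short excursions, at a cost of lower order than the progress made. These arcs were used as test sets by Xie~\cite{Xie26}. The recursive cutting is close in spirit to Cai's construction of the Brownian loop-catcher~\cite{Cai26}, which exists only for $c\ge-2$. Proposition~\ref{prop:core} shows that this barrier disappears for hulls.

\subsection{The Malliavin--Kontsevich--Suhov measure and hulls in the bulk}\label{sec:intro-loop}

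For $c<0$, uniqueness means that the law of a hull can be recovered from the law of the hull obtained by attaching Brownian loops to it and filling. This was asked by Werner \cite[Section~8.3]{Wer05} and proved in \cite{Cai26,Xie26} for chordal hulls. One might expect the same for hulls that do not touch the boundary. We show that this is false.

\begin{theorem}\label{thm:bulk}
There is $c_*<0$ with the following property. For every $c\le c_*$, there are two mutually singular probability measures $\P_1,\P_2$ on closed Jordan domains $K\subset\D$ containing $0$ such that, for every simply connected domain $U\subset\D$,
\[
\E_1\Big[\one_{K\subset U}\,e^{\frac c2\Lambda_\D(K,\D\setminus U)}\Big]=\E_2\Big[\one_{K\subset U}\,e^{\frac c2\Lambda_\D(K,\D\setminus U)}\Big].
\]
\end{theorem}

Thus attaching the loops of a soup of intensity $\frac{|c|}2$ in $\D$ and filling turns $\P_1$ and $\P_2$ into the same law. Since the probabilities $\P_i[K\subset U]$ determine $\P_i$, no analogue of \eqref{eq:formula} can hold in this setting. Both laws are obtained by reweighting the MKS measure \cite{KS07,Zha21}. The point is that the Laplace transform of its log-conformal radius in $\D$ has complex zeros. There is no conflict with the uniqueness of the MKS measure itself \cite{BJ24,CG25}.

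\subsection{Applications}\label{sec:intro-app}

The construction can also be applied to $K$ in place of $A$. This gives an existence and uniqueness statement for arbitrary partition functions.

\begin{theorem}\label{thm:flow}
Let $c\le c'\le1$, and let $\P$ be a probability measure on $\cK$ (resp.\ $\cK_-$). There is exactly one probability measure $\P'$ on the same space with $Z_{c'}^{\P'}=Z_c^\P$. It is the image of $\P$ under a Markov kernel $P_{c,c'}$ that does not depend on $\P$ and only enlarges sets. Moreover, $P_{c,c'}P_{c',c''}=P_{c,c''}$ for $c\le c'\le c''\le1$.
\end{theorem}

The kernel $P_{c,0}$ attaches loops, as in \cite{LSW03}, and $P_{0,c'}$ attaches clusters, as in \cite{WW13}. On finite graphs, Cai~\cite{Cai26} found an analogous pure-birth evolution for central charges in $[-2,0]$ and showed that positivity can fail below $-2$.

Recall that for $\rho>-2$, the set to the left of an $\SLE_\kappa(\rho)$ from $0$ to $\infty$ with force point $0^-$ has the one-sided $c(\kappa)$-restriction law with exponent
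\begin{equation}\label{eq:alpha}
\alpha=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa};
\end{equation}
see \cite{LSW03,Dub05} and \cite[Section~6.2]{Qia21}.

\begin{corollary}\label{cor:sle}
\begin{enumerate}[(i)]
\item Every two-sided $c$-restriction measure with $c\le 1$ and exponent $\alpha$ is the image of chordal $\SLE_{\kappa_0}$ under $P_{c(\kappa_0),c}$, where $\kappa_0=\frac6{2\alpha+1}$.
\item Let $0<\kappa<\kappa'\le4$, and let $(\kappa,\rho)$ and $(\kappa',\rho')$ give the same value in \eqref{eq:alpha}. Then $\SLE_\kappa(\rho)$ and $\SLE_{\kappa'}(\rho')$ can be coupled so that the first stays weakly to the left of the second.
\end{enumerate}
\end{corollary}
\begin{proof}
The partition function of a restriction measure, taken at its own central charge, depends only on $\alpha$. By Theorem~\ref{thm:flow}, $P_{c,c'}$ therefore maps the $c$-restriction measure with exponent $\alpha$ to the $c'$-restriction measure with the same exponent. Since $c(\cdot)$ increases on $(0,4]$, this gives (ii). For (i), note that $\alpha=\frac{6-\kappa_0}{2\kappa_0}$ is the exponent of $\SLE_{\kappa_0}$, and that $\alpha\ge\frac{6-\kappa}{2\kappa}$ means $\kappa_0\le\kappa$.
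\end{proof}

\medskip
\textbf{Organization of the paper.}
Section~\ref{sec:chordal} constructs $A_t$ and proves Theorems~\ref{thm:main} and~\ref{thm:stable} and Proposition~\ref{prop:above}. Theorem~\ref{thm:bulk} is proved in Section~\ref{sec:loop}, and Theorem~\ref{thm:flow} in Section~\ref{sec:flow}. Section~\ref{sec:further} lists what remains open.

\section{Generalized chordal and radial restriction measures}\label{sec:chordal}

We use three standard properties of the Brownian loop measure in $\Hb$.
\begin{enumerate}[(L1)]
\item The loops of diameter at least $\eps$ that meet a given bounded set have finite mass. In particular, $\Lambda(K,A)<\infty$ if the closed set $K$ avoids the hull $A$.
\item Given a closed set $C$, almost every loop that meets $C$ has a closed sub-path surrounding a point of $C$. Indeed, Brownian motion immediately makes closed loops around the point where it first hits $C$.
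\item There is $a>0$ such that $\Lambda(K,A)\ge an$ whenever both sets cross $n$ disjoint annuli of the form $\{r<|z-z_0|<2r\}\subset\Hb$. This follows by counting the loops that go around each annulus.
\end{enumerate}
Let $Y\subset\cH$ be compact, with $Y=\overline{Y\cap\Hb}$ and $Y\cup\R$ connected. The \emph{filling} of $Y$ is the complement in $\cH$ of the unbounded component of $\cH\setminus Y$. It is a hull. An anchored set $K$ that avoids $Y$ lies in that component, so filling does not change $W_c(K,Y)$.

For hulls $A,B$, let $A\oplus B$ be the hull with $g_{A\oplus B}=g_B\circ g_A$. By reflection, $g_A$ is a homeomorphism from $\cH\setminus A$ onto a relatively open subset of $\cH$. If $K$ is anchored and avoids $A$, then $g_A(K)$ is anchored, and conformal invariance of the loop measure gives
\begin{equation}\label{eq:cocycle}
W_c(K,A\oplus B)=W_c(K,A)\,W_c(g_A(K),B).
\end{equation}

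\subsection{Families of Brownian excursions}

For distinct $x,y\in\R$ and anchored $K$, let $h_K(x,y)$ be the probability that a Brownian excursion in $\Hb$ from $x$ to $y$, with its end points, avoids $K$. If $K$ avoids $[x,y]$, then by \cite[Proposition~4.1]{LSW03},
\begin{equation}\label{eq:poisson}
h_K(x,y)=\frac{\phi'(x)\phi'(y)(x-y)^2}{(\phi(x)-\phi(y))^2},
\end{equation}
where $\phi$ maps the component of $\Hb\setminus K$ adjacent to $[x,y]$ conformally onto $\Hb$ and is finite on $[x,y]$. For an at most countable family $\xi=((x_i,y_i))_i$ of such pairs, set
\[
h_K(\xi):=\prod_ih_K(x_i,y_i),\qquad M(\xi):=\sum_i(x_i-y_i)^2 .
\]
We call $|x_i-y_i|$ the length of a pair and $M(\xi)$ the mass of $\xi$. We call $\xi$ a \emph{configuration} if its points form a bounded set and $M(\xi)<\infty$.

Given a configuration, let $X_\xi$ be the closure of the union of independent excursions joining its pairs. The $i$-th excursion has diameter above $\eps$ with probability $O((x_i-y_i)^2/\eps^2)$, so only finitely many do. Hence $X_\xi$ is compact, and $\bP[X_\xi\cap K=\emptyset]=h_K(\xi)$ whenever $K$ avoids the closure of the set of end points.

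We need the usual excursion decomposition; see \cite{Mai75,Bur87}, and \cite{Wer16} for loop soups.
\begin{enumerate}
\item[(E)] Let $\varphi$ map a simply connected domain $\Omega\subset\Hb$ conformally onto $\Hb$. Take independent Brownian excursions in $\Hb$, or the loops of a loop soup in $\Hb$ that are not contained in $\Omega$. Cut out their maximal sub-paths in $\Omega$ and apply $\varphi$. Almost surely each image joins two distinct boundary points. Given all the end points, the images are independent Brownian excursions, up to time change.
\end{enumerate}
This is the strong Markov property, applied at the successive times at which an image reaches height $\eps$ and returns to the boundary, in the limit $\eps\to0$.

\begin{lemma}\label{lem:cut}
Let $A$ be a hull, and apply (E) with $\varphi=g_A$.
\begin{enumerate}[(i)]
\item Let $\xi^A$ be the family of end points obtained from the excursions of a configuration $\xi$. Then $\bE[M(\xi^A)]\le M(\xi)$, and $\bE[h_{g_A(K)}(\xi^A)]=h_K(\xi)$ for every anchored $K\subset\Hb\setminus A$.
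\item Let $\xi$ be the family of end points obtained from a loop soup of intensity $t$. Then $\xi$ is a.s.\ a configuration, and $\bP[X_\xi\cap g_A(K)=\emptyset]=e^{-t\Lambda(K,A)}$ for every anchored $K$ that avoids $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path meets $K$ exactly when one of its sub-paths in $\Hb\setminus A$ does. In (ii), the end points lie in the compact set $\R\setminus g_A(\R\setminus A)$, which $g_A(K)$ avoids. So both identities follow from (E). The end points are bounded because $g_A(z)-z$ is bounded.

To control the masses, let $S_R:=\{\Im z\ge R\}$ with $R$ large. By \eqref{eq:poisson}, $h_{S_R}(x,y)=(u/\sinh u)^2$ with $u=\pi|x-y|/(2R)$. Since $1-(u/\sinh u)^2$ is at most $u^2/3$ and is equivalent to it as $u\to0$, every family $\zeta$ satisfies
\begin{equation}\label{eq:mass}
R^2(1-h_{S_R}(\zeta))\le\tfrac{\pi^2}{12}M(\zeta),\qquad \lim_{R\to\infty}R^2(1-h_{S_R}(\zeta))=\tfrac{\pi^2}{12}M(\zeta),
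\end{equation}
and $h_{S_R}(\zeta)=0$ if $M(\zeta)=\infty$. Also $g_A(S_R)\supset S_R$, because $\Im g_A(z)\le\Im z$. In (i) this gives $\bE[1-h_{S_R}(\xi^A)]\le1-h_{S_R}(\xi)$, and the bound follows from \eqref{eq:mass} and Fatou's lemma. In (ii) it gives $\bP[M(\xi)<\infty]\ge\bE[h_{S_R}(\xi)]\ge e^{-t\Lambda(S_R,A)}$, which tends to $1$ by (L1).
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:core}
Let $c\le1$, and let $\xi$ be a possibly random configuration. There is a random hull $B$ such that
\begin{equation}\label{eq:core}
\bE[W_c(K,B)]=\bP[X_\xi\cap K=\emptyset]\qquad\text{for every anchored set }K.
\end{equation}
\end{proposition}

For $c\in[0,1]$ it follows from the next lemma, applied to $Y=X_\xi$. The lemma is a version of the argument of \cite{CG25} for a fixed set $K$.

\begin{lemma}\label{lem:cluster}
Let $c\in[0,1]$, and let $Y$ be as in the definition of filling. Let $\wt Y$ be the filling of the closed union of $Y$ and the clusters that meet it, in a loop soup $\cL$ of intensity $\frac c2$ in $\Hb$. Then $\bE[W_c(K,\wt Y)]=\one_{K\cap Y=\emptyset}$ for every anchored $K$.
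\end{lemma}
\begin{proof}
We may assume that $K\cap Y=\emptyset$. Let $\cL'$ be the set of loops of $\cL$ that avoid $K$, and let $Y'$ be the union of $Y$ and the clusters of $\cL'$ that meet it. Only finitely many components of $\Hb\setminus K$ meet $Y$, and they are simply connected. After mapping one of them onto $\D$, each cluster has its closure in $\D$, and only finitely many clusters have diameter above any $\eps>0$ \cite[Lemmas~9.4 and~9.7]{SW12}. Hence $\overline{Y'}$ is compact and avoids $K$. The case $K=\emptyset$ shows that $\wt Y$ is a hull.

Given $\cL'$, the event $G$ that no loop of $\cL$ meets both $K$ and $\overline{Y'}$ has probability $\exp(-\frac c2\Lambda(K,\overline{Y'}))$. On $G$, the hull $\wt Y$ is the filling of $\overline{Y'}$. Off $G$, some loop meets $K$ and $\overline{Y'}$. By (L2) and the connectedness of $Y'\cup\R$, this loop meets $Y'$ itself, so $\wt Y$ meets $K$. Therefore $\bE[W_c(K,\wt Y)]=\bE[\one_G\exp(\frac c2\Lambda(K,\overline{Y'}))]=1$.
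\end{proof}

\subsection{The exploration process for $c<0$}\label{subsec:explore}

In this subsection $c=c(\kappa)<0$. The \emph{arc hull} over $(x,y)$ is the filling of an $\SLE_\kappa(\kappa-2)$ in $\Hb$ from $x$ to $y$, with its force point next to $x$ on the side of $[x,y]$. For $\rho=\kappa-2$, the exponent \eqref{eq:alpha} equals $1$. Taking total masses in Definition~\ref{def:chordal} and applying a M\"obius map, we see that the arc hull $\beta$ satisfies
\begin{equation}\label{eq:arc}
\bE[W_c(K,\beta)]=h_K(x,y)\qquad\text{for every anchored }K\subset\Hb .
\end{equation}

\begin{definition}[Exploration process]\label{def:explore}
Fix a configuration $\xi$ and $\delta>0$. Start from $B_0=\emptyset$ and $\xi_0=\xi$. Given $(B_n,\xi_n)$, stop if $M(\xi_n)\le\delta^2$. Otherwise perform the following two steps with fresh randomness.
\begin{enumerate}[(a)]
\item If $\xi_n$ has a pair of length at least $\delta$, remove a longest pair and call it $(x,y)$. If not, \emph{merge}: remove pairs $(x_i,y_i)$, $i\in I$, in order of decreasing length until their mass $m$ lies in $[\delta^2,2\delta^2)$, choose $i\in I$ with probability $(x_i-y_i)^2/m$, and set $(x,y):=(x_i,x_i+\sqrt m)$. In both cases let $\xi_n^-$ be the remaining family.
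\item Sample an arc hull $\beta$ over $(x,y)$. Set $B_{n+1}:=B_n\oplus\beta$ and $\xi_{n+1}:=(\xi_n^-)^\beta$.
\end{enumerate}
Let $N$ be the time at which the process stops, and put $B^\delta:=B_N$.
\end{definition}

Step (a) removes mass at least $\delta^2$, and by Lemma~\ref{lem:cut} step (b) does not increase the expected mass. Hence
\begin{equation}\label{eq:steps}
\bE[N]\le M(\xi)/\delta^2 .
\end{equation}
We will show that each merge causes an error of order $\delta^3$.

\begin{lemma}\label{lem:expand}
There is a universal constant $C$ with the following property. For every anchored $K\subset\{\Im z\ge r\}$ and every $x\in\R$, there is $q_K(x)\in[0,Cr^{-2}]$ such that
\[
|h_K(x,y)-1+q_K(x)(y-x)^2|\le Cr^{-3}|y-x|^3\qquad\text{for }0<|y-x|\le r/2 .
\]
\end{lemma}
\begin{proof}
Choose $\phi$ in \eqref{eq:poisson} finite on $\R$. By reflection it is univalent in the disk of radius $r$ around $x$. Thus $f(w):=(\phi(x+rw)-\phi(x))/(r\phi'(x))=w+a_2w^2+a_3w^3+\cdots$ is univalent in $\D$, and
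\[
h_K(x,x+rw)=w^2f'(w)/f(w)^2=1+(a_3-a_2^2)w^2+O(|w|^3).
\]
The bounds are uniform because normalized univalent functions form a compact family. Finally, $q_K(x)\ge0$ because $h_K\le1$.
\end{proof}

To use this expansion, we must keep $g_{B_n}(K)$ away from the real line. We call an anchored set $K$ a \emph{test set} if, for some $0<\eta<R$,
\[
\{|z|\ge R,\ \Im z\ge\eta\}\subset K\subset\{\Im z\ge\eta\}.
\]

\begin{lemma}\label{lem:height}
For every test set $K$ and $\eps>0$, there is $r>0$ such that $g_B(K)\subset\{\Im z\ge r\}$ for all hulls $B$ with $W_c(K,B)\ge\eps$.
\end{lemma}
\begin{proof}
Since $c<0$, the hypothesis bounds $\Lambda(K,B)$. The sets $K\cup\{\infty\}$ and $B\cup\R$ are connected, so (L3) gives $\dist(K,B)\ge d$ for some $d=d(K,\eps)\in(0,\eta)$. Hence $\Im g_B$ is positive and harmonic on the $d$-neighborhood of $K$. Moreover $B\subset\{\Im z<R\}$, so $\Im g_B(z)\ge\Im z-R$.

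Every point of $K$ is joined to $\{\Im z\ge2R\}$ by a chain of overlapping disks of radius $d/4$ centered on $K$, with the number of disks bounded in terms of $d$ and $R$. Indeed, one can use a finite cover of $K\cap R\overline\D$ to reach $\{|z|\ge R\}$ and then move vertically. Harnack's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:converge}
For every test set $K$, we have $\bE[W_c(K,B^\delta)]\to h_K(\xi)$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1)$, take $r$ from Lemma~\ref{lem:height}, and let $\delta\le r/3$. Constants below depend only on $r$. Put $K_n:=g_{B_n}(K)$ and
\[
V_n:=W_c(K,B_n)\,h_{K_n}(\xi_n)\in[0,1],
\]
with $V_n:=0$ if $B_n$ meets $K$. Then $V_0=h_K(\xi)$. Let $T$ be the first $n\le N$ with $W_c(K,B_n)<\eps$, or $\infty$ if there is none.

Suppose that $n<T\wedge N$, so that $K_n\subset\{\Im z\ge r\}$. By \eqref{eq:cocycle} and Lemma~\ref{lem:cut}(i), the conditional mean of $V_{n+1}$ given the past, $(x,y)$ and $\beta$ is $W_c(K,B_n)W_c(K_n,\beta)h_{K_n}(\xi_n^-)$. By \eqref{eq:arc}, averaging over $\beta$ turns this into
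\[
W_c(K,B_n)\,h_{K_n}(x,y)\,h_{K_n}(\xi_n^-).
\]
If there was no merge, this equals $V_n$. If there was a merge, Lemma~\ref{lem:expand} shows that both
\[
\prod_{i\in I}h_{K_n}(x_i,y_i)\qquad\text{and}\qquad\sum_{i\in I}\frac{(x_i-y_i)^2}m\,h_{K_n}(x_i,x_i+\sqrt m)
\]
are equal to $1-\sum_{i\in I}q_{K_n}(x_i)(x_i-y_i)^2+O(\delta^3)$. In both cases, the conditional mean of $V_{n+1}-V_n$ given the past is $O(\delta^3)$. Summing over $n$ and using \eqref{eq:steps},
\[
|\bE[V_{T\wedge N}]-h_K(\xi)|\le C\delta M(\xi).
\]
The sequence $W_c(K,B_n)$ is non-increasing. So on $\{T\le N\}$, both $V_T$ and $W_c(K,B_N)$ lie in $[0,\eps]$. On $\{T>N\}$, Lemma~\ref{lem:expand} gives $0\le W_c(K,B_N)-V_N\le CM(\xi_N)\le C\delta^2$. Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core} for $c<0$]
Run the exploration conditionally on $\xi$, and write $X=X_\xi$. By Lemma~\ref{lem:converge} and bounded convergence,
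\begin{equation}\label{eq:testlimit}
\bE[W_c(K,B^\delta)]\to\bP[X\cap K=\emptyset]\qquad\text{for every test set }K.
\end{equation}
The sets $B^\delta\cup\R\cup\{\infty\}$ are continua in the sphere, and the space of continua is compact. By Skorokhod's theorem, we may assume that along some sequence $\delta_j\to0$ they converge a.s.\ to a continuum $F$. Write $F_j:=B^{\delta_j}$.

Fix a test set $K$ with parameters $\eta,R$. For $S>R$, set $K^{\rm in}:=K\cap\{|z|\le S\}$ and $K^{\rm out}:=K\cap\{|z|\ge S\}$. The first is a continuum in $\Hb$ and the second is a test set. We claim that $W_c(K^{\rm in},F_j)\to W_c(K^{\rm in},F)$. If $F$ meets $K^{\rm in}$, then $\Lambda(K^{\rm in},F_j)\to\infty$ by (L3), which proves the claim. Suppose that it does not. A loop in $\Hb$ that avoids $F$ avoids $F_j$ for large $j$. By (L2), almost every loop that meets $F$ meets $F_j$ for large $j$. So the claim follows from (L1) and dominated convergence.

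Since $\Lambda$ is subadditive in each argument and $c<0$,
\[
0\le W_c(K^{\rm in},F_j)-W_c(K,F_j)\le1-W_c(K^{\rm out},F_j).
\]
Taking expectations and using \eqref{eq:testlimit}, we get
\[
0\le\bE[W_c(K^{\rm in},F)]-\bP[X\cap K=\emptyset]\le\bP[X\cap K^{\rm out}\ne\emptyset].
\]
As $S\to\infty$, the right side vanishes and $W_c(K^{\rm in},F)$ decreases to $W_c(K,F)$. Hence $\bE[W_c(K,F)]=\bP[X\cap K=\emptyset]$ for all test sets.

Applying this to $K=\{|z|\ge R,\ \Im z\ge\eta\}$ and letting $\eta\to0$ gives $\bP[F\cap\Hb\subset R\D]\ge\bP[X\subset R\D]$. So $F\cap\Hb$ is a.s.\ bounded. Let $B$ be the filling of its closure. Then \eqref{eq:core} holds for test sets.

Finally, let $K$ be any anchored set. For $0<\eta<\eps<1$, the set
\[
K^{\eps,\eta}:=\{\Im z\ge\eta\}\cap\big(\{\dist(z,K)\le\eps\}\cup\{|z|\ge1/\eps\}\big)
\]
is a test set. Indeed, each of its points is joined inside it to $K+i\eps$ by a segment, or to $\infty$ by a vertical ray. Let $\eta\to0$ and then $\eps\to0$. Since $B=\overline{B\cap\Hb}$ and $X=\overline{X\cap\Hb}$ are compact, the indicators that they avoid $K^{\eps,\eta}$ tend to the indicators that they avoid $K$. If $B$ avoids $K$, then also $\Lambda(K^{\eps,\eta},B)\to\Lambda(K,B)$ by (L1). Bounded convergence gives \eqref{eq:core}.
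\end{proof}

\subsection{The proof of Theorems~\ref{thm:main} and~\ref{thm:stable}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ be as in Lemma~\ref{lem:cut}(ii), let $B$ be given by Proposition~\ref{prop:core}, and set $A_t:=A\oplus B$. If $K$ meets $A$, both sides of \eqref{eq:main} vanish. Otherwise \eqref{eq:cocycle} gives
\[
\bE[W_c(K,A_t)]=W_c(K,A)\,e^{-t\Lambda(K,A)}=W_{c-2t}(K,A).
\]
By Tonelli's theorem, every law $\P$ of an anchored set then satisfies
\begin{equation}\label{eq:shift}
\bE[Z_c^\P(A_t)]=Z^\P_{c-2t}(A).
\end{equation}
For $c\ge0$, the choice $t=\frac c2$ gives \eqref{eq:formula}. For $c<0$, the choice $t=(k-1)\frac{|c|}2$ gives $\E[W_c(K,A)^k]$. So the $n$-th sum in \eqref{eq:formula} equals $\E[1-(1-W_c(K,A))^n]$. This increases to $\P[W_c(K,A)>0]$, which is $\P[K\cap A=\emptyset]$ by (L1).

It remains to prove uniqueness in law. We show that the law of any random hull $B$ is determined by the function $H(K):=\bE[W_c(K,B)]$ on anchored sets. Let $\iota(z):=-1/z$, and let $\mathcal A$ be the class of hulls that contain a neighborhood of $0$ in $\cH$ and meet $\R$ in an interval. Let $J$ be the smallest interval containing $0$ and $B\cap\R$. With the point $\infty$ omitted, the sets $B^*:=\iota(B\cup J)$ and $\iota(A)$, $A\in\mathcal A$, are anchored, and
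\[
W_c(B^*,A)=W_c(\iota(A),B)\qquad\text{for }A\in\mathcal A .
\]
So $H$ determines the $c$-partition function of $B^*$ on $\mathcal A$. If $A\in\mathcal A$, then $A_t\in\mathcal A$ a.s., as one sees by taking for $K$ in \eqref{eq:main} a real half-line that avoids $A$. Hence \eqref{eq:formula} expresses $\bP[B\cap\iota(A)=\emptyset]$ in terms of $H$ for every $A\in\mathcal A$. These events form a $\pi$-system, because $\mathcal A$ is closed under filled unions. Countably many of them separate hulls, because every point of $\Hb\setminus B$ is joined to $\infty$ by a polygonal tube in $\Hb\setminus B$. Thus they determine the law of $B$.
\end{proof}

\begin{remark}\label{rmk:measurable}
The last paragraph shows that the law of $B$ in Proposition~\ref{prop:core} is unique. For deterministic $\xi$, it expresses this law through the functions $\xi\mapsto\bP[X_\xi\cap K=\emptyset]$, so the law depends measurably on $\xi$.
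\end{remark}

\begin{remark}\label{rmk:limit}
Let $c<0$ and $A\ne\emptyset$. No finite signed measure $m$ on hulls satisfies $\int W_c(K,B)\,m(dB)=\one_{K\cap A=\emptyset}$ for all anchored $K$. Indeed, for $K=\{\Im z\ge r\}$ the left side is continuous in $r>0$ by (L1)--(L3), while the right side jumps.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Monotonicity follows at once from \eqref{eq:shift}. Now let $c<c'<0$ and fix a hull $A$. The function
\[
f(w):=\int\one_{K\cap A=\emptyset}\,e^{-\frac w2\Lambda(K,A)}\,(\P-\P')(dK)
\]
is holomorphic and bounded by $2$ on $\{\Re w>0\}$. By monotonicity, $|f|\le d_c(\P,\P')$ on the ray $[|c|,\infty)$. In the half-plane slit along this ray, the ray has harmonic measure $\frac2\pi\Re\arcsin(w/|c|)$. The two-constants theorem at $w=|c'|$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:above}]
Fix $c'\in(1,c)$, and choose $R$ such that $\emptyset\ne B\subset R\D$ with positive probability. Take an independent loop soup of intensity $\frac{c'}2$ in $\Hb$. Let $K_0:=\cH\setminus R\D$, and let $K_{n+1}$ be the closed union of $K_n$ and the loops that meet it. These sets are anchored.

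Condition on $B$, with $\emptyset\ne B\subset R\D$, and define $K_n'$ in the same way from the loops that avoid $B$. By (L1) and induction, $K_n'$ avoids $B$. Given those loops, with probability $\exp(-\frac{c'}2\Lambda(K'_n,B))$ no loop meets both $B$ and $K'_n$, and then $K_n=K_n'$. Hence
\[
\bE[W_c(K_n,B)\mid B]\ge\bE\big[\exp\big(\tfrac{c-c'}2\Lambda(K'_n,B)\big)\mid B\big].
\]
Since $c'>1$, the loops in $\Hb\setminus B$ form a single cluster \cite{SW12}. So $\bigcup_nK'_n$ is connected and dense in $\Hb\setminus B$, and $\Lambda(K_n',B)\uparrow\infty$ by (L3). It follows that $\bE[W_c(K_n,B)]\to\infty$, which proves the first claim. The second follows because the right side of \eqref{eq:main} is at most $1$ for $t\ge\frac c2$, and vanishes when $K$ meets $A$.
\end{proof}

\subsection{The radial case}

A radial or trichordal restriction sample becomes an anchored set once a marked boundary point is sent to $\infty$. So Theorems~\ref{thm:main} and~\ref{thm:stable} apply to it with the same hulls $A_t$. For instance, consider a radial $c$-restriction measure in $\D$ with marked points $0,1$ and exponents $(\alpha,\beta)$, in the sense of \cite{Qia21}. Its partition function is
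\[
Z_c^\P(A)=\one_{0\notin A}\,|f_A'(0)|^\alpha f_A'(1)^\beta,
\]
where $f_A:\D\setminus A\to\D$ is conformal and fixes $0$ and $1$. Inserting this into \eqref{eq:formula} extends the radial formula of \cite[Section~2.2]{CG25} to all $c\le1$.

\section{The Malliavin--Kontsevich--Suhov measure}\label{sec:loop}

In this section $c=c(\kappa)<0$ and $\lambda:=-\frac c2$, so $\lambda\to\infty$ corresponds to $\kappa\to0$. For disjoint non-polar compact sets, the normalized loop mass of \cite{FL13} is
\[
\Lambda^*(K,A):=\lim_{T\to\infty}\big(\Lambda_{e^T\D}(K,A)-\log T\big).
\]
For a Jordan curve $\ell$ surrounding $0$, let $K_\ell$ be the closed domain it bounds and $\CR(\ell)$ the conformal radius of its interior seen from $0$. Its electrical thickness is $\vartheta(\ell):=\log\mathrm{cap}(\ell)-\log\CR(\ell)\ge0$, where $\mathrm{cap}$ is the logarithmic capacity.

Let $\mu$ be the $\SLE_\kappa$ loop measure restricted to curves surrounding $0$. We use the following known facts.
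\begin{enumerate}[(M1)]
\item For a bounded simply connected domain $U\ni0$, let $\mu_U(d\ell):=\one_{\ell\subset U}\,e^{-\lambda\Lambda^*(\ell,\partial U)}\mu(d\ell)$. Every conformal map $\D\to U$ fixing $0$ sends $\mu_\D$ to $\mu_U$. This is the MKS property \cite{Zha21}.
\item With a suitable normalization, $\mu$ is the image of $dt\otimes\mu^\#$ under $(t,\ell)\mapsto e^{-t}\ell$, where $\mu^\#$ is a probability measure on curves with $\CR(\ell)=1$; see \cite[Section~1.3]{BJ24}.
\item By \cite{ACSW24}, for $q\ge0$,
\[
\mu^\#[e^{-q\vartheta}]=\frac{\sin(\pi a)}{\pi a}\cdot\frac{\pi\sqrt{a^2-q\kappa/2}}{\sin(\pi\sqrt{a^2-q\kappa/2})},\qquad a:=1-\frac\kappa4 .
\]
\end{enumerate}
Define
\[
L_\lambda(s):=\int\CR(\ell)^s\,\mu_\D(d\ell),\qquad\Re s>0 .
\]
We will see that this integral converges absolutely, and that the following holds.

\begin{proposition}\label{prop:zero}
For all sufficiently large $\lambda$, the function $L_\lambda$ has a zero in $\{\Re s>0\}$.
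\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}, assuming Proposition~\ref{prop:zero}]
Let $L_\lambda(s)=0$ with $\Re s>0$, and consider the non-zero finite complex measure $\nu:=\CR^s\mu_\D$. Let $U\subset\D$ be simply connected with $0\in U$, and let $f:\D\to U$ be conformal with $f(0)=0$. For $\ell\subset U$, we have $\Lambda^*(\ell,\partial U)=\Lambda^*(\ell,\S^1)+\Lambda_\D(K_\ell,\D\setminus U)$. Also $\CR(f(\ell))=|f'(0)|\CR(\ell)$ for $\ell\subset\D$. By (M1),
\[
\int\one_{K_\ell\subset U}\,e^{-\lambda\Lambda_\D(K_\ell,\D\setminus U)}\,\nu(d\ell)=\int\CR^s\,d\mu_U=|f'(0)|^sL_\lambda(s)=0 .
\]
The left side also vanishes when $0\notin U$. One of $\Re\nu$ and $\Im\nu$ is non-zero. Its positive and negative parts have equal mass, by the case $U=\D$. After normalization, their images under $\ell\mapsto K_\ell$ are the required measures.
\end{proof}

\subsection{Estimates on $L_\lambda$}

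For $\Re t>0$, set
\[
\Psi(t):=\log t+2\sum_{n\ge1}\log(1-e^{-2nt}),\qquad\text{so that}\qquad\Psi'(t)=\frac1t+\sum_{n\ge1}\frac{4n}{e^{2nt}-1}.
\]
We first show that centered circles minimize the loop mass among curves with a given conformal radius.

\begin{lemma}\label{lem:iso}
If $\ell\subset\D$ surrounds $0$ and $\CR(\ell)=e^{-t}$, then $\Lambda^*(\ell,\S^1)\ge-\Psi(t)$. Equality holds for $\ell=e^{-t}\S^1$.
\end{lemma}
\begin{proof}
Write $K=K_\ell$. Let $k(x,y)$ be the boundary Poisson kernel of $\D$ minus that of $\D\setminus K$. It is smooth on $\S^1\times\S^1$. Put $b(K):=\int_{\S^1}k(x,x)|dx|$. Rooting each Brownian loop at its point of largest modulus, the bubble decomposition of \cite{LW04} gives
\[
\Lambda_{e^T\D}(\ell,\S^1)=\int_0^Tb(e^{-u}K)\,du .
\]
Since $\Psi(t+T)-\log T\to0$, it suffices to prove that $b(K)\ge\Psi'(t)$, with equality for centered disks.

For $n\ge0$, let $u_n(z):=z^n$ and $u_{-n}:=\overline{u_n}$. Let $v_n$ be the continuous function on $\overline\D$ that equals $u_n$ on $K$, vanishes on $\S^1$ and is harmonic in between. The operator with kernel $k$ sends $u_n|_{\S^1}$ to the inward normal derivative of $v_n$. Computing its trace in the Fourier basis and using Green's formula, we get
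\[
b(K)=\sum_{n\in\mathbb Z}\mathcal E_n,\qquad\mathcal E_n:=\frac1{2\pi}\int_\D|\nabla v_n|^2=\mathcal E_{-n}.
\]
If $\D\setminus K$ is conformally equivalent to $\{e^{-\tau}<|z|<1\}$, then $\tau\le t$ by Gr\"otzsch's inequality. Hence $\mathcal E_0=1/\tau\ge1/t$.

Let $n\ge1$. Since $v_n$ vanishes on $\S^1$, we have $\mathcal E_n=\frac2\pi\int_\D|\partial_zv_n|^2$ and $\int_\D\partial_zv_n\,\overline{u_n'}=0$. Let $G$ be the interior of $K$, and set $p:=\int_G|u_n'|^2$. Then $\int_{\D\setminus G}\partial_zv_n\,\overline{u_n'}=-p$ and $\int_{\D\setminus G}|u_n'|^2=\pi n-p$. By the Cauchy--Schwarz inequality,
\[
\int_\D|\partial_zv_n|^2\ge p+\frac{p^2}{\pi n-p}=\frac{\pi np}{\pi n-p}.
\]
If $f:\D\to G$ is conformal with $f(0)=0$, then $p=\int_\D|(f^n)'|^2\ge\pi n|f'(0)|^{2n}=\pi ne^{-2nt}$. Hence $\mathcal E_n\ge2n/(e^{2nt}-1)$, and summing over $n$ gives $b(K)\ge\Psi'(t)$. For a centered disk, $\tau=t$ and $\partial_zv_n$ is a multiple of $u_n'$ outside $K$, so every inequality above is an equality.
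\end{proof}

\begin{lemma}\label{lem:free}
For every $\sigma>0$,
\[
\lim_{\lambda\to\infty}\frac1\lambda\log L_\lambda(\lambda\sigma)=\Gamma(\sigma):=\max_{t>0}\big(\Psi(t)-\sigma t\big).
\]
\end{lemma}
\begin{proof}
For $s>0$, let $I_\lambda(s):=\int_0^\infty e^{\lambda\Psi(t)-st}\,dt<\infty$. By (M2) and Lemma~\ref{lem:iso}, $L_\lambda(s)\le I_\lambda(s)$. In particular, $L_\lambda$ is well defined and holomorphic on $\{\Re s>0\}$.

Fix $\eps>0$. We claim that there is $\delta>0$ such that $\CR(\ell)=1$ and $\vartheta(\ell)<\delta$ imply $\ell\subset e^\eps\D$. Write the conformal map from $\{|z|>1\}$ onto the exterior of $\ell$ as $e^\vartheta(z+b_0+\sum_{n\ge1}b_nz^{-n})$, where $|b_0|\le2$. The area of $K_\ell$ is at least $\pi$, so the area theorem gives $\sum n|b_n|^2\le1-e^{-2\vartheta}$. As $\vartheta\to0$, the set $K_\ell$ therefore lies in a disk with center $b_0$ and radius $1+o(1)$. The conformal radius of this disk seen from $0$ is $1-|b_0|^2+o(1)$, and it is at least $1$. So $b_0=o(1)$, which proves the claim.

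For such a curve and $t>\eps$, monotonicity of the loop mass and the equality case of Lemma~\ref{lem:iso} give $\Lambda^*(e^{-t}\ell,\S^1)\le-\Psi(t-\eps)$. Hence
\[
\mu^\#[\vartheta<\delta]\,e^{-s\eps}I_\lambda(s)\le L_\lambda(s)\le I_\lambda(s).
\]
By (M3), $\mu^\#[e^{-q\vartheta}]\to1/(1+q)$ as $\kappa\to0$. Thus $\mu^\#[\vartheta<\delta]\to1-e^{-\delta}>0$. Laplace's method gives $\frac1\lambda\log I_\lambda(\lambda\sigma)\to\Gamma(\sigma)$, and we conclude by letting $\eps\to0$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:zero}}

We use the principle of Yang and Lee \cite{YL52} that a limiting free energy is analytic on any region free of zeros.

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Suppose that $L_\lambda$ has no zero in the right half-plane for a sequence $\lambda\to\infty$. Along this sequence, $f_\lambda(\sigma):=L_\lambda(\lambda\sigma)^{1/\lambda}$ has a holomorphic branch on $\{\Re\sigma>0\}$ that is positive on the real axis. Since $|f_\lambda(\sigma)|\le f_\lambda(\Re\sigma)$ and $f_\lambda$ decreases on $(0,\infty)$, Lemma~\ref{lem:free} shows that these functions are locally uniformly bounded. By the theorems of Vitali and Hurwitz, they converge to a holomorphic function without zeros. Therefore $\Gamma$ extends holomorphically to $\{\Re\sigma>0\}$.

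The function $\Psi'$ decreases strictly from $\infty$ to $0$ on $(0,\infty)$, so
\begin{equation}\label{eq:legendre}
\Gamma'(\Psi'(t))=-t
\end{equation}
for real $t>0$. For a large constant $x_0>5$, consider the connected open set
\[
\mathcal R:=\{t:\ \Re t>x_0,\ |t|<e^{\Re t}\}.
\]
With $x=\Re t>x_0$, we have
\[
\Psi'(t)=t^{-1}+4e^{-2t}(1+O(e^{-2x})),\qquad\Psi''(t)=-t^{-2}-8e^{-2t}(1+O(e^{-2x})).
\]
On $\mathcal R$ this gives $\Re\Psi'(t)\ge x|t|^{-2}-5e^{-2x}\ge(x-5)e^{-2x}>0$. Hence \eqref{eq:legendre} extends to $\mathcal R$ by analytic continuation. Differentiating it, we see that $\Psi''$ has no zero in $\mathcal R$.

Now let $t_m:=\log(\pi m)+i\pi m$ for integers $m\to\infty$. Locally uniformly in $z$,
\[
-(t_m+z)^2\,\Psi''(t_m+z)\to1-8e^{-2z}.
\]
By Hurwitz's theorem, $\Psi''$ has a zero $t=t_m+\frac12\log8+o(1)$. At this zero $|t|e^{-\Re t}\to8^{-1/2}<1$, so it lies in $\mathcal R$ for large $m$. This is a contradiction.
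\end{proof}

\section{Increasing the central charge}\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
We treat the two-sided case. In the one-sided case, only the objects with subscript $+$ appear. Put $t:=(c'-c)/2$ and fix $K\in\cK$. We first construct a random set $K'\in\cK$ containing $K$ such that
\begin{equation}\label{eq:flow}
\bE[W_{c'}(K',A)]=W_c(K,A)\qquad\text{for every hull }A.
\end{equation}

Let $O_+$ and $O_-$ be the components of $\cH\setminus K$ that contain $(0,\infty)$ and $(-\infty,0)$. Let $\varphi_\pm$ map $O_\pm\cap\Hb$ conformally onto $\Hb$, with $\varphi_\pm(\pm1)=\infty$. It extends to a homeomorphism from $O_\pm$ onto $(\cH\cup\{\infty\})\setminus I_\pm$, where $I_\pm\subset\R$ is a compact interval.

Take one loop soup of intensity $t$ in $\Hb$, and apply (E) on both sides to the loops that meet $K$. This gives families $\xi_\pm$ with points in $I_\pm$. Given $(\xi_+,\xi_-)$, all the excursions are independent. The sets $\varphi_\pm^{-1}(S_R)$ shrink to the points $\pm1$ as $R\to\infty$, so
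\[
\bE[h_{S_R}(\xi_\pm)]=\exp\big(-t\Lambda(K,\varphi_\pm^{-1}(S_R))\big)\to1 .
\]
As in Lemma~\ref{lem:cut}, it follows that $\xi_\pm$ are configurations.

Given $(\xi_+,\xi_-)$, sample independent hulls $B_\pm$ according to Proposition~\ref{prop:core} with central charge $c'$. This is legitimate by Remark~\ref{rmk:measurable}. Applying \eqref{eq:core} to real half-lines shows that $B_\pm\cap\R\subset I_\pm$. Hence
\[
K':=K\cup\varphi_+^{-1}(B_+\cap\Hb)\cup\varphi_-^{-1}(B_-\cap\Hb)
\]
belongs to $\cK$.

If $A$ meets $K$, both sides of \eqref{eq:flow} vanish. Otherwise, choose compact intervals $J_\pm\subset O_\pm\cap\R$ that contain $\pm1$ and $A\cap O_\pm\cap\R$. The sets $A_\pm:=\varphi_\pm((A\cap O_\pm)\cup J_\pm)\setminus\{\infty\}$ are anchored and avoid $I_\pm$. A loop that avoids $K$ stays in $O_+$ or in $O_-$, so
\[
W_{c'}(K',A)=W_{c'}(K,A)\,W_{c'}(A_+,B_+)\,W_{c'}(A_-,B_-).
\]
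By \eqref{eq:core}, the product of the last two factors has mean $\bE[h_{A_+}(\xi_+)h_{A_-}(\xi_-)]$. This is the probability that no loop of the soup meets both $K$ and $A$, namely $e^{-t\Lambda(K,A)}$. So \eqref{eq:flow} holds.

By \eqref{eq:formula} with central charge $c'$, a law on $\cK$ is determined by its $c'$-partition function. The same formula, combined with \eqref{eq:flow}, shows that the law $P_{c,c'}(K,\cdot)$ of $K'$ depends measurably on $K$. Integrating \eqref{eq:flow} against $\P$ gives the required measure $\P'$. Finally, $P_{c,c'}P_{c',c''}(K,\cdot)$ and $P_{c,c''}(K,\cdot)$ both have $c''$-partition function $W_c(K,\cdot)$, so they coincide.
\end{proof}

\section{Discussions and possible extensions}\label{sec:further}

We close with three questions that this paper does not settle.

\medskip
\noindent\textbf{The threshold in the bulk.} The proof of Theorem~\ref{thm:bulk} is by compactness and gives no value for $c_*$. We do not know for exactly which $c<0$ a hull in the bulk is determined by its partition function, nor whether the zeros of $L_\lambda$ are the only obstruction.

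\medskip
\noindent\textbf{The MKS formula for $c<0$.} For $c\in(0,1]$, the masses of the MKS measure are expressed in \cite[Theorem~1.6]{CG25} through the $\SLE_{8/3}$ loop soup. Theorem~\ref{thm:bulk} concerns the Brownian loop mass in $\D$, and does not exclude an analogue of that formula for $c<0$.

\medskip
\noindent\textbf{Disconnected sets.} Identity \eqref{eq:arc} uses that $K$ is anchored. For $c<-2$, we do not know whether the law of an arbitrary random closed set is determined by the numbers $\E[W_c(K,A)]$ when $A$ ranges over all compact sets.

\end{document}
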